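\documentclass[onecolumn,prb]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\negl}{O(n^{-\infty})}

\begin{document}

\title{Exact asymptotic convergence of partial averaging for rough and coulombic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading error of the Wiener-Fourier partial averaging method for many-body potentials that need not be differentiable, bounded, or locally square integrable. Predescu, Doll, and Freeman obtained this error for potentials with two Sobolev derivatives, subject to a conjecture. For our class we prove the conjecture and show that their formula holds with no differentiability assumption, provided that the singular part of the potential is passed through an explicit universal filter. The result applies to the partition function, and to the density matrix at points near which the potential is smooth. It follows that, for $-1<s<2$, the error with $n$ path variables is $O(n^{-1-s})$ if and only if the interactions lie in the Besov space $B^s_{2,\infty}$. For Coulomb systems the error is asymptotic to a constant times $n^{-3/2}$, and the constant is given explicitly in terms of the contact densities.
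\end{abstract}
\maketitle

\section{Introduction}

Equilibrium simulations of quantum many-body systems commonly start from the Feynman-Kac formula, in which the density matrix is an average over Brownian bridges. The Fourier path integral method\cite{Dol84} expands the bridge in a sine series and keeps $n$ coefficients. Partial averaging (PA), introduced by Doll, Coalson, and Freeman,\cite{Dol85} also averages the action over the discarded coefficients. The cost of a simulation is governed by the rate at which the resulting error decays with $n$.

For smooth potentials this rate has been studied in detail. The gradient version of the method converges as $1/n^2$,\cite{Ele99} whereas numerical evidence indicated $1/n^3$ for the full method.\cite{Pre02} Predescu, Doll, and Freeman\cite{PDF} then found that, in the units of Section~II and for potentials with two Sobolev derivatives,
\begin{equation}
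\label{eq:PDF}
\lim_{n\to\infty}n^3\left[\rho(x,x')-\rho_n^{\rm PA}(x,x')\right]
=\frac{\rho(x,x')}{3\pi^4}\left[|\nabla V(x)|^2+|\nabla V(x')|^2\right]
+\frac{1}{12\pi^4}\int_0^1\big\langle x\big|e^{-uH}|\nabla^2V|^2e^{-(1-u)H}\big|x'\big\rangle\ud u .
\end{equation}
Here $|\nabla^2V|^2=\sum_{i,j}(\partial_i\partial_jV)^2$. For potentials with one Sobolev derivative they obtained the bound $o(1/n^2)$. Both results rest on a conjecture, their Eq.~(25a) in the labeling of the source file, which says that the error is asymptotic to one half of a weighted conditional variance of the action. Kunikeev, Freeman, and Doll\cite{Kun10} later derived the rate $n^{-(2p+1)}$ for the cumulant expansion of order $p$, of which PA is the case $p=1$. Their analysis assumes a potential with a convergent Taylor series.

None of these results applies to the Coulomb potential, whose gradient is not locally square integrable. Yet the ability to treat attractive coulombic singularities is one of the main reasons for using PA. Predescu\cite{Pre03} proved convergence for all Kato-class potentials with finite Gaussian transform, without a rate, and versions of the method have been tested numerically on Coulomb problems.\cite{Kol01,Myr03} The closest quantitative results known to us concern a different problem, the estimation of $\int f(B_u)\ud u$ from equally spaced samples of a Brownian path. For that problem, Altmeyer\cite{Alt21} obtained mean square errors of order $n^{-1-s}$ when $f$ has $s\le1$ Sobolev derivatives, and Altmeyer and Le Gu\'evel\cite{Alt22} found exact constants for occupation and local times. Conditioning on samples splits a path into independent bridges. Conditioning on Fourier coefficients does not, and in our problem there is also a singular Boltzmann weight.

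In this paper we show that a single formula gives the leading error over the whole range of smoothness. It is Eq.~(\ref{eq:PDF}) with $V$ replaced by a filtered potential $V_n^\sharp$, and its relative error is $O(n^{-\kappa})$ for some $\kappa>0$. For a confined Coulomb system it yields
\[
\frac{Z-Z_n^{\rm PA}}{Z}\sim\frac{C_1\beta^2}{n^{3/2}}\sum_j b_j^2\,\sigma_j\,\langle\delta(\mathbf r_j)\rangle .
\]
The sum runs over the interacting pairs, $b_j$ is the product of the charges, $\sigma_j$ is the thermal length for the reduced mass, and $C_1$ is an explicit number.

Section~II defines the method, the class of potentials, and the filter. In Section~III we prove the conjecture for this class and then the general error formula. Section~IV deduces necessary and sufficient conditions for each order of convergence and computes the constants for inverse power singularities. Section~V discusses the scope of the results. Three technical lemmas are proved in the appendices.

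\section{Partial averaging for rough potentials}

\subsection{Definition of the method}

We measure the $i$th coordinate in units of $(\hbar^2\beta/m_{0,i})^{1/2}$, where $m_{0,i}$ is the mass, and the energy in units of $1/\beta$. Then $H=-\frac12\sum_i\partial_i^2+V$ on $\R^D$. We write $\rho(x,x';u)$ for the kernel of $e^{-uH}$ and omit $u$ when $u=1$. Let $a_1,a_2,\ldots$ be independent standard Gaussian vectors in $\R^D$. The Wiener-Fourier representation of the Brownian bridge from $x$ to $x'$ is
\[
X_u=x+(x'-x)u+\sum_{k\ge1}a_k\Lambda_k(u),\qquad \Lambda_k(u)=\frac{\sqrt2\sin(k\pi u)}{k\pi}.
\]
Set
\[
U=\int_0^1V(X_u)\ud u,\qquad U_n=\E[U\,|\,a_1,\ldots,a_n].
\]
With $\rho_{fp}=(2\pi)^{-D/2}e^{-|x-x'|^2/2}$, the exact and the PA density matrices are
\begin{equation}
\label{eq:def}
\rho(x,x')=\rho_{fp}\,\E e^{-U},\qquad \rho_n^{\rm PA}(x,x')=\rho_{fp}\,\E e^{-U_n}.
\end{equation}
Their diagonal integrals are $Z$ and $Z_n^{\rm PA}$. By Jensen's inequality, $\rho_n^{\rm PA}$ increases with $n$ and does not exceed $\rho$.\cite{Pre03}

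The letters $C$ and $c$ denote positive constants independent of $n$, and $n$ is always taken large. We write $f\asymp g$ if $cg\le f\le Cg$, and $\jb{\xi}=(1+|\xi|^2)^{1/2}$. A quantity is \emph{negligible}, or $\negl$, if it is $O(n^{-N})$ for every $N$. The Fourier transform is $\hat v(\xi)=\int e^{-i\xi\cdot y}v(y)\ud y$, and $G_t$ denotes convolution with the centered Gaussian of variance $t$ in each coordinate.

\subsection{The class of potentials and the filter}

Consider finitely many nonzero subspaces $E_\alpha\subset\R^D$, $\alpha\ge1$, any two of which meet only at the origin. Let $x_\alpha$ be the orthogonal projection of $x$ on $E_\alpha$. We call a potential \emph{admissible} if
\begin{equation}
\label{eq:class}
V(x)=V_0(x)+\sum_{\alpha\ge1}v_\alpha(x_\alpha),
\end{equation}
where the terms satisfy two conditions.

(i) $V_0$ is smooth and bounded from below. There is an exponent $M$ such that $V_0$ and each of its derivatives are $O(\jb{x}^M)$.

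(ii) Each $v_\alpha$ is an integrable function of compact support on $E_\alpha$, and for some $\nu\in(0,1]$,
\begin{equation}
\label{eq:heat}
\big\|G_t|v_\alpha|\big\|_\infty\le Ct^{\nu-1},\qquad 0<t\le2 .
\end{equation}

We say that $V$ is \emph{confining} if $V_0(x)\ge c|x|^c-C$. A point $x$ is \emph{regular} if $x_\alpha\notin{\rm supp}\,v_\alpha$ for every $\alpha$. It is enough for each $v_\alpha$ to be smooth near $x_\alpha$, since a smooth piece of $v_\alpha$ can be moved into $V_0$.

The subspaces associated with the one-body and pair interactions of a many-particle system have the required intersection property. So does the single subspace $\R^D$. If $d=\dim E_\alpha$, then Eq.~(\ref{eq:heat}) holds whenever $v_\alpha\in L^p$ with $p\ge1$ and $p>d/2$. In particular, sums of three-dimensional interactions $\pm r^{-q}$ with $0<q<2$ are admissible, their long-range tails being included in $V_0$.

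Equation~(\ref{eq:heat}) implies that admissible potentials are of Kato class.\cite{Aiz82} Consequently,\cite{Sim82} the Feynman-Kac formula holds, the kernel $\rho$ is continuous and strictly positive, and
\begin{equation}
\label{eq:gauss}
\rho(x,y;u)\le Cu^{-D/2}e^{-|x-y|^2/(4u)},\qquad 0<u\le1 .
\end{equation}

To define the filter, let ${\rm Si}(z)=\int_0^z t^{-1}\sin t\,\ud t$ and put
\begin{equation}
\label{eq:filter}
h(t)=\frac{\pi t\,{\rm Si}(\pi t)+\cos(\pi t)}{\pi^2},\qquad
\Phi(\lambda)=\int_\R\left[e^{-\lambda|t|/2}-e^{-\lambda h(t)}\right]\ud t,\qquad
\psi(\lambda)=\frac{\sqrt{6\pi^4\Phi(\lambda)}}{\lambda}.
\end{equation}
Appendix~B shows that $\Phi>0$ on $(0,\infty)$ and that
\begin{equation}
\label{eq:psi}
\psi(\lambda)=1+O(\lambda^{1/2})\ \ (\lambda\to0),\qquad
\psi(\lambda)\asymp(1+\lambda)^{-3/2},\qquad
|\lambda^j\psi^{(j)}(\lambda)|\le C_j\psi(\lambda).
\end{equation}
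The \emph{filtered potential} is
\begin{equation}
\label{eq:sharp}
V_n^\sharp(x)=V_0(x)+\sum_{\alpha\ge1}v_\alpha^\sharp(x_\alpha),\qquad
\widehat{v_\alpha^\sharp}(\xi)=\psi(|\xi|^2/n)\,\hat v_\alpha(\xi).
\end{equation}
The filter acts on the length scale $n^{-1/2}$. It depends neither on the potential nor on the dimension.

\section{Asymptotic error of the partial averaging method}

\subsection{Reduction to a conditional variance}

We first need to know that a small number of Fourier coefficients determines the action with overwhelming probability. The following lemma, proved in Appendix~A, allows a slightly randomized starting point because this will be needed for the partition function.

\begin{lemma}
\label{le:conc}
Let $V$ be admissible. Fix $x'-x$, $\mu\in(0,1]$, and $C_0>0$, and put $m=\lfloor n^\mu\rfloor$ and $R_n=(\log n)^{C_0}$. Let $x=\bar x+Y$, where $Y$ is either zero or an independent centered Gaussian vector of variance $1/m$ in each coordinate. For every $p<\infty$ and every $\sigma$-algebra $\cH\supset\sigma(a_1,\ldots,a_m)$,
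\begin{equation}
\label{eq:conc}
\|e^{-U}\|_p\le C_p,\qquad \big\|U-\E[U|\cH]\big\|_p\le C_p\,m^{-\nu/6},
\end{equation}
uniformly for $|\bar x|\le R_n$. If $V$ is confining and $x'=x$, then $\|e^{-U}\|_p\le C_pe^{-c|\bar x|^c}$ for all $\bar x$.
\end{lemma}

The exponent in Eq.~(\ref{eq:conc}) does not depend on $p$. Markov's inequality therefore gives
\begin{equation}
\label{eq:rare}
\mathbb P\left(\big|U-\E[U|\cH]\big|>m^{-\nu/12}\right)=\negl .
\end{equation}
By Jensen's inequality, $e^{-\E[U|\cH]}$ obeys the same moment bounds as $e^{-U}$. By H\"older's inequality, an event of negligible probability contributes a negligible amount to the expectation of any variable whose $L^p$ norm, for some $p>1$, grows at most polynomially in $n$. We use these remarks repeatedly.

\begin{theorem}
\label{th:var}
If $V$ is admissible, then for all $x$ and $x'$,
\begin{equation}
\label{eq:var}
\rho(x,x')-\rho_n^{\rm PA}(x,x')=\left[1+O(n^{-\nu/12})\right]\frac{\rho_{fp}}2\,\E\left[e^{-U_n}(U-U_n)^2\right]+\negl .
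\end{equation}
\end{theorem}

\emph{Proof.} Put $\Delta=U-U_n$. Since $\E[e^{-U_n}\Delta]=0$, the left side equals $\rho_{fp}\E[e^{-U_n}(e^{-\Delta}-1+\Delta)]$. On the event $|\Delta|\le n^{-\nu/12}$, the expression in parentheses is $\frac12\Delta^2[1+O(n^{-\nu/12})]$. The complementary event contributes a negligible amount to both expectations, by Eq.~(\ref{eq:rare}) with $m=n$. $\Box$

Equation~(\ref{eq:var}) is the conjecture of Ref.~\onlinecite{PDF}, apart from the negligible term. For nonconstant $V$ and regular endpoints, that term can be dropped, because we show below that the error is at least $cn^{-3}$.

\subsection{The general error formula}

We treat two problems together. In each, $\cE_n$ is the error and $\cM_n$ is its proposed leading term.

In problem (D), $x$ and $x'$ are fixed regular points, $\cE_n=\rho(x,x')-\rho_n^{\rm PA}(x,x')$, and
\begin{equation}
\label{eq:MD}
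\cM_n=\frac{\rho(x,x')}{3\pi^4n^3}\left[|\nabla V(x)|^2+|\nabla V(x')|^2\right]+\frac1{12\pi^4n^3}\int w\,|\nabla^2V_n^\sharp|^2\ud y,\qquad
w(y)=\int_0^1\rho(x,y;u)\rho(y,x';1-u)\ud u .
\end{equation}
In problem (Z), $V$ is confining, $\cE_n=Z-Z_n^{\rm PA}$, and
\begin{equation}
\label{eq:MZ}
\cM_n=\frac1{n^3}\int w\,f_n\,\ud y,\qquad
f_n=\frac{2}{3\pi^4}|\nabla V_n^\sharp|^2+\frac1{12\pi^4}|\nabla^2V_n^\sharp|^2,\qquad w(y)=\rho(y,y).
\end{equation}
Let $N_n=\sum_{\alpha\ge1}\|\nabla^2v_\alpha^\sharp\|^2_{L^2(E_\alpha)}$. The next lemma is proved in Appendix~B.

\begin{lemma}
\label{le:filter}
Let $V$ be admissible.

(a) With $d=\dim E_\alpha$, we have $|\nabla^2v_\alpha^\sharp(y)|\le C\,{\rm dist}(y,{\rm supp}\,v_\alpha)^{-d-2}$.

(b) For $p=2$ and for some $p>2$, we have $\|\nabla v_\alpha^\sharp\|_{L^p}+\|\nabla^2v_\alpha^\sharp\|_{L^p}\le Cn^{3/2}$.

(c) If $V$ is not constant, then $n^3\cM_n\asymp1+N_n$ in both problems. If in addition every $v_\alpha$ lies in $H^2$, then $n^3\cM_n$ converges to the positive number obtained on replacing $V_n^\sharp$ by $V$.
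\end{lemma}

We can now state the main result.

\begin{theorem}
\label{th:main}
Let $V$ be admissible and not constant. There is $\kappa>0$ such that, in both problems {\rm(D)} and {\rm(Z)},
\begin{equation}
\label{eq:main}
\cE_n=\left[1+O(n^{-\kappa})\right]\cM_n .
\end{equation}
\end{theorem}

\emph{Proof.} We first replace the sharp Fourier cutoff by a smooth one, which makes the tail of the path short-ranged in time. We then replace the Boltzmann weight by a function of far fewer than $n$ coefficients. Conditionally on those coefficients, the variance is an explicit Gaussian integral.

Two auxiliary scales are used,
\[
\ell=n^{1/10},\qquad m=\lfloor n^\mu\rfloor .
\]
We write $f\prec g$ if $|f|\le Cm^Cg$ with an exponent that does not depend on $\mu$. Only finitely many such exponents occur, and we fix $\mu>0$ so small that all the factors $m^C$ are at most $\ell^{1/2}$.

In problem (D), take $\bar x=x$ and $Y=0$. In problem (Z), write $x=x'=\bar x+Y$ with $Y$ Gaussian as in Lemma~\ref{le:conc}. Integrating over $x$ is the same as averaging over $Y$ and integrating over $\bar x$. For $C_0$ large, the region $|\bar x|>R_n$ contributes a negligible amount to $\cE_n$ by Lemma~\ref{le:conc}. We therefore work at a fixed $\bar x$, and all estimates are uniform for $|\bar x|\le R_n$. Put $\cG=\sigma(a_1,\ldots,a_m)$. Note that $\cG$ carries no information about $Y$.

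\emph{Step 1: a smooth cutoff.} Let $\theta_\pm:\R\to[0,1]$ be smooth even functions whose $j$th derivatives are $O(\ell^j)$. The function $\theta_-(z)$ is $0$ for $|z|\le\pi(1-1/\ell)$ and $1$ for $|z|\ge\pi$. The function $\theta_+(z)$ is $0$ for $|z|\le\pi$ and $1$ for $|z|\ge\pi(1+1/\ell)$. For $\theta=\theta_\pm$, put $\theta_k=\theta(\pi k/n)$ and realize the coefficients as
\[
a_k=\sqrt{1-\theta_k}\,a_k'+\sqrt{\theta_k}\,a_k''
\]
with independent standard Gaussian vectors $a_k'$ and $a_k''$. Let $\cH\supset\cG$ be generated by $Y$ and the vectors $\sqrt{1-\theta_k}\,a_k'$, and let $U_\cH=\E[U|\cH]$. The path is the sum of an $\cH$-measurable part and an independent tail $T_u$, each coordinate of which has covariance
\[
\gamma(u,\tau)=\sum_{k\ge1}\theta_k\Lambda_k(u)\Lambda_k(\tau).
\]
For $\theta_-$, the variable $U_\cH$ is a conditional expectation of $U_n=\E[U|Y,a_1,\ldots,a_n]$. For $\theta_+$, the variable $U_n$ is a conditional expectation of $U_\cH$. By Jensen's inequality, $\E e^{-U_n}$ lies between the two values of $\E e^{-U_\cH}$. It suffices to prove the theorem with $U_\cH$ in place of $U_n$, for each choice of $\theta$.

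\emph{Step 2: a coarser weight.} Let $\Omega$ be the event that $|a_k|\le m$ for all $k\le m$. Its complement has negligible probability. Put $W=1_\Omega\,e^{-\E[U|\cG]}$. We repeat the proof of Theorem~\ref{th:var} and apply Eq.~(\ref{eq:rare}) to both $\cG$ and $\cH$. This gives
\begin{equation}
\label{eq:step2}
\E e^{-U}-\E e^{-U_\cH}=\tfrac12\left[1+O(m^{-\nu/12})\right]\E\left[W(U-U_\cH)^2\right]+\negl .
\end{equation}

\emph{Step 3: truncations.} Let $\varphi$ be smooth, equal to $1$ on the unit ball, and zero outside the ball of radius $2$. Define $v_0$ on $E_0=\R^D$ by applying the Fourier multiplier $\varphi(2\xi/m)$ to $\varphi(\cdot/m)V_0$. Then $\hat v_0$ is supported in $|\xi|\le m$, and the $L^2$ and $L^\infty$ norms of $v_0$ are $\prec1$. By condition (i), $v_0-V_0$ and its first two derivatives are negligible on the ball of radius $m$. The path leaves that ball with negligible probability.

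We also introduce cutoffs $\chi_\alpha(u)$ in time. Put $\chi_0=1$. For $\alpha\ge1$, put $\chi_\alpha=1$ in problem (Z). In problem (D), let $\chi_\alpha$ be a smooth function with values in $[0,1]$, supported in $[1/m,1-1/m]$ and equal to $1$ on $[2/m,1-2/m]$, with $\chi_\alpha',\chi_\alpha''\prec1$. Because the endpoints are regular, the projected path meets ${\rm supp}\,v_\alpha$ within time $2/m$ of either end only with negligible probability. The integrals $\int|v_\alpha((X_u)_\alpha)|\ud u$ have bounded moments (Appendix~A). Hence
\[
\tilde U=\sum_{\alpha\ge0}\int_0^1\chi_\alpha(u)\,v_\alpha\big((X_u)_\alpha\big)\ud u
\]
differs from $U$ by a negligible amount in every $L^p$. We may replace $U-U_\cH$ in Eq.~(\ref{eq:step2}) by $\tilde\Delta=\tilde U-\E[\tilde U|\cH]$.

\emph{Step 4: the Gaussian integral.} Put $K(u,\tau)=\E[e^{i\xi\cdot X_u+i\eta\cdot X_\tau}|\cG]$. Integration over the Gaussian tail gives
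\[
\E[e^{i\xi\cdot X_u}|\cH]\;\E[e^{i\eta\cdot X_\tau}|\cH]=e^{\xi\cdot\eta\,\gamma(u,\tau)}\,\E[e^{i\xi\cdot X_u+i\eta\cdot X_\tau}|\cH].
\]
This is the Fourier form of the two-point formulas in Refs.~\onlinecite{PDF} and~\onlinecite{Kun10}. Suppose for the moment that the $v_\alpha$ are Schwartz functions, and absorb the factors of $2\pi$ in the measures $\ud\xi$ and $\ud\eta$. Then
\begin{equation}
\label{eq:bil}
\E[\tilde\Delta^2|\cG]=\sum_{\alpha,\alpha'\ge0}\int_{E_\alpha}\!\int_{E_{\alpha'}}\hat v_\alpha(\xi)\hat v_{\alpha'}(\eta)\,I(\xi,\eta)\,\ud\eta\,\ud\xi,
\end{equation}
where
\[
I=\int_0^1\!\!\int_0^1\chi_\alpha(u)\chi_{\alpha'}(\tau)\left[1-e^{\xi\cdot\eta\,\gamma(u,\tau)}\right]K(u,\tau)\,\ud u\,\ud\tau .
\]
Define $\tilde V_u(y)=v_0(y)+\sum_{\alpha\ge1}\chi_\alpha(u)v_\alpha^\sharp(y_\alpha)$ and the nonnegative random variable
\[
F=\frac1{12\pi^4}\int_0^1|\nabla^2\tilde V_u(X_u)|^2\ud u+\frac1{3\pi^4}\left[|\nabla\tilde V_0(X_0)|^2+|\nabla\tilde V_1(X_1)|^2\right].
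\]
The quantity $2n^{-3}\E[F|\cG]$ is given by the right side of Eq.~(\ref{eq:bil}) with $I$ replaced by
\begin{equation}
\label{eq:I0}
I_0=\frac{\psi_\alpha(\xi)\psi_{\alpha'}(\eta)}{n^3}\left\{\frac{(\xi\cdot\eta)^2}{6\pi^4}\int_0^1k(s)\ud s-\frac{2\,\xi\cdot\eta}{3\pi^4}\,[k(0)+k(1)]\right\}.
\end{equation}
Here $k(s)=\chi_\alpha(s)\chi_{\alpha'}(s)K(s,s)$, $\psi_0=1$, and $\psi_\alpha(\xi)=\psi(|\xi|^2/n)$ for $\alpha\ge1$. Appendix~C proves the following estimate.

\begin{lemma}
\label{le:symbol}
Let $P(\xi)=\jb{\xi}^2(1+|\xi|^2/n)^{-3/2}$. Assume that $|\xi|\le m$ if $\alpha=0$ and that $|\eta|\le m$ if $\alpha'=0$. Then, uniformly on $\Omega$ and in $\xi$ and $\eta$,
\[
I-I_0\prec\ell^{-1}n^{-3}P(\xi)P(\eta)\jb{\xi+\eta}^{-D-1}.
\]
\end{lemma}

The integral of $\jb{\xi+\eta}^{-D-1}$ in either variable, over any subspace, is bounded uniformly in the other variable. Schur's test therefore bounds the difference of the two quadratic forms by $Cm^C\ell^{-1}n^{-3}\sum_\alpha\|P\hat v_\alpha\|_{L^2}^2$. This bound extends to general $v_\alpha$: apply it to $G_tv_\alpha$ and let $t\to0$ with $n$ fixed. Indeed, for $\alpha\ge1$ and $u\in{\rm supp}\,\chi_\alpha$, the conditional density of $(X_u)_\alpha$ is bounded. So $\E[F|\cG]$ converges by Lemma~\ref{le:filter}(b), while $\tilde U$ converges in $L^1$ and, having bounded moments, in $L^2$.

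Now $\|P\hat v_0\|_{L^2}\prec1$. For $\alpha\ge1$, the function $\hat v_\alpha$ is bounded, and Eq.~(\ref{eq:psi}) gives $\|P\hat v_\alpha\|_{L^2}^2\le C(1+N_n)$. Thus, on $\Omega$,
\begin{equation}
\label{eq:step4}
\E[\tilde\Delta^2|\cG]=2n^{-3}\E[F|\cG]+O\big(\ell^{-1/2}n^{-3}(1+N_n)\big).
\end{equation}

\emph{Step 5: return to the exact weight.} For $\alpha\ge1$ and $u\in{\rm supp}\,\chi_\alpha$, the density of $(X_u)_\alpha$ is at most $Cm^{D/2}$. Lemma~\ref{le:filter}(b) then gives $\|F\|_p\le n^C$ for some $p>1$. Since $F\ge0$, Eq.~(\ref{eq:rare}) yields
\[
\E[WF]=\left[1+O(m^{-\nu/12})\right]\E[e^{-U}F]+\negl .
\]
The weight $W$ is $\cG$-measurable and $\E W\le\E e^{-U}$. Equations~(\ref{eq:step2}) and (\ref{eq:step4}) therefore imply
\begin{equation}
\label{eq:step5}
\E e^{-U}-\E e^{-U_\cH}=\left[1+O(m^{-\nu/12})\right]\frac{\E[e^{-U}F]}{n^3}+O\!\left(\frac{1+N_n}{\ell^{1/2}n^3}\right)\E e^{-U}+\negl .
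\end{equation}
In $F$ we may now replace $v_0$ by $V_0$ at a negligible cost.

In problem (Z), we multiply by $\rho_{fp}$ and integrate over $|\bar x|\le R_n$. The integral of $\E[e^{-U}F]$ over the remaining region is negligible, by Lemma~\ref{le:conc} and the bound $\|F\|_p\le n^C\jb{\bar x}^{2M}$. The identity $\int\rho(x,y;u)\rho(y,x;1-u)\ud x=\rho(y,y)$ shows that $\rho_{fp}\int\E[e^{-U}F]\ud\bar x=n^3\cM_n$.

In problem (D), $\rho_{fp}\E[e^{-U}F]$ differs from $n^3\cM_n$ only through the Hessian term at times within $2/m$ of the ends. At such times the density of $(X_u)_\alpha$ is negligible on a fixed small neighborhood of ${\rm supp}\,v_\alpha$, where we use Lemma~\ref{le:filter}(b). Outside this neighborhood, $\nabla^2v_\alpha^\sharp$ is bounded by Lemma~\ref{le:filter}(a). The difference is therefore $O(1/m)$.

In both problems, Lemma~\ref{le:filter}(c) converts the remaining errors into relative ones. This proves Eq.~(\ref{eq:main}) with $\kappa=\mu\nu/12$. $\Box$

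The leading error can be evaluated with the PA density itself, and so it can be removed.

\begin{corollary}
For an admissible confining potential, let $Z_n^*=\int\rho_n^{\rm PA}(y,y)[1+n^{-3}f_n(y)]\ud y$. Then $|Z-Z_n^*|\le Cn^{-\kappa}(Z-Z_n^{\rm PA})$.
\end{corollary}

\emph{Proof.} We have $Z-Z_n^*=\cE_n-\cM_n+n^{-3}\int(\rho-\rho_n^{\rm PA})(y,y)f_n(y)\ud y$. For $|y|\le R_n$, Eq.~(\ref{eq:rare}) with $m=n$ gives $0\le\rho-\rho_n^{\rm PA}\le Cn^{-\nu/12}\rho+\negl$. For $|y|>R_n$ we use $\rho(y,y)\le Ce^{-c|y|^c}$. The integral of $f_n$ over the unit ball about $y$ is at most $n^C\jb{y}^{2M}$. Hence the last term is $O(n^{-\nu/12}\cM_n)$, and Theorem~\ref{th:main} completes the proof. $\Box$

\section{Convergence for particular classes of potentials}

\subsection{Potentials having fractional Sobolev derivatives}

An integrable function $v$ lies in $H^s$ if $\int\jb{\xi}^{2s}|\hat v|^2\ud\xi<\infty$. It lies in the Besov space $B^s_{2,\infty}$ if $\int_{2^j\le|\xi|<2^{j+1}}|\hat v|^2\ud\xi=O(4^{-js})$ as $j\to\infty$. The order of convergence determines the smoothness of the interactions, and conversely.

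\begin{theorem}
\label{th:inverse}
Let $V$ be admissible and not constant. In both problems {\rm(D)} and {\rm(Z)},
\begin{equation}
\label{eq:two}
\cE_n\asymp\frac1{n^3}+\sum_{\alpha\ge1}\int_{E_\alpha}\frac{|\xi|^4|\hat v_\alpha(\xi)|^2}{(n+|\xi|^2)^3}\,\ud\xi .
\end{equation}
For $-1<s<2$, the following statements hold.

(a) $\cE_n=O(n^{-1-s})$ if and only if every $v_\alpha$ lies in $B^s_{2,\infty}$.

(b) $\sum_nn^s\cE_n<\infty$ if and only if every $v_\alpha$ lies in $H^s$.

(c) If every $v_\alpha$ lies in $H^2$, then $n^3\cE_n$ tends to the positive constant obtained on replacing $V_n^\sharp$ by $V$ in $n^3\cM_n$. Otherwise, $n^3\cE_n\to\infty$.
\end{theorem}

\emph{Proof.} Equation~(\ref{eq:two}) follows from Theorem~\ref{th:main}, Lemma~\ref{le:filter}(c), and Eq.~(\ref{eq:psi}). If $v_\alpha\in B^s_{2,\infty}$, its integral is at most $C\sum_{j\ge0}4^{j(2-s)}(n+4^j)^{-3}=O(n^{-1-s})$. For the converse, take $n=4^j$ and keep only the $j$th dyadic shell, on which the factor multiplying $|\hat v_\alpha|^2$ is at least $c4^{-j}$. Part (b) follows from $\sum_nn^s(n+|\xi|^2)^{-3}\asymp\jb{\xi}^{2s-4}$. Part (c) follows from Lemma~\ref{le:filter}(c) and from monotone convergence in Eq.~(\ref{eq:two}) multiplied by $n^3$. $\Box$

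Because $\cE_n$ is nonincreasing, part (b) with $s=1$ implies the bound $o(1/n^2)$ of Ref.~\onlinecite{PDF} and replaces it by a necessary and sufficient condition. Part (c) proves Eq.~(\ref{eq:PDF}) and shows that two Sobolev derivatives are also necessary for cubic convergence.

\emph{Observation.} If $D=1$ and $V=V_0+v$ with $v\in H^2$ of compact support, then Eq.~(\ref{eq:PDF}) holds at all endpoints, regular or not. To see this, take $f\in H^2(\R)$ and let $\Delta_n(f)$ be the variable $U-U_n$ formed with $f$ in place of $V$. Extend $\phi(u)=f'(X_u)$ to an odd function of period $2$, with sine coefficients $\phi_k$. The Gaussian Poincar\'e inequality and Parseval's identity give
\[
\E\Delta_n(f)^2\le\frac1{\pi^2n^2}\,\E\sum_{k>n}\phi_k^2\le\frac Cn\int_0^{1/n}\E\|\phi(\cdot+t)-\phi\|_{L^2}^2\,\ud t .
\]
Given the increment $X_{u+t}-X_u$, the variable $X_u$ is Gaussian with variance $u(1-u-t)/(1-t)$. Therefore $\E|\phi(u+t)-\phi(u)|^2\le Ct\|f''\|_{L^2}^2[u(1-u-t)]^{-1/2}$ for $0<u<1-t$. The ends of the interval contribute at most $Ct\|f'\|_\infty^2$, and so $\|\Delta_n(f)\|_2\le Cn^{-3/2}\|f\|_{H^2}$. Now replace $v$ by a smooth function at distance $\epsilon$ in $H^2$. The bounded weight $e^{-U_n}$ changes by a factor $1+O(\epsilon)$. By Theorem~\ref{th:var}, $(n^3\cE_n)^{1/2}$ changes by $O(\epsilon)+o(1)$. Every point is regular for the smooth potential, and we conclude by letting $\epsilon\to0$.

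\subsection{Potentials having coulombic singularities}

We return to physical units. Consider distinguishable particles in three dimensions with the potential
\begin{equation}
\label{eq:power}
V=V_0+\sum_j\frac{b_j}{|\mathbf r_j|^q},\qquad 0<q<2,
\end{equation}
where $V_0$ satisfies condition (i) and the $b_j$ are nonzero numbers of either sign. The index $j$ runs over distinct pairs, each consisting of two particles or of a particle and a fixed center, and $\mathbf r_j$ is the relative position. Let $\sigma_j=(\hbar^2\beta/m_j)^{1/2}$, where $m_j$ is the reduced mass of the pair, a fixed center having infinite mass. Define
\begin{equation}
\label{eq:Cq}
C_q=\frac{A_q^2}{4\pi^2}\int_0^\infty r^{2q-4}\Phi(r^2)\ud r,\qquad
A_q=\frac{2^{3-q}\pi^{3/2}\,\Gamma\big((3-q)/2\big)}{\Gamma(q/2)} .
\end{equation}
By Eq.~(\ref{eq:psi}), $0<C_q<\infty$.

\begin{theorem}
\label{th:power}
For the potential (\ref{eq:power}), and for configurations $x$ and $x'$ at which no $\mathbf r_j$ vanishes,
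\[
\lim_{n\to\infty}n^{5/2-q}\left[\rho(x,x';\beta)-\rho_n^{\rm PA}(x,x';\beta)\right]
=C_q\beta^2\sum_jb_j^2\sigma_j^{3-2q}\int_0^1\big\langle x\big|e^{-u\beta H}\delta(\mathbf r_j)e^{-(1-u)\beta H}\big|x'\big\rangle\ud u .
\]
If $V$ is confining and $\langle\delta(\mathbf r_j)\rangle$ denotes the thermal probability density of $\mathbf r_j$ at the origin, then
\[
\lim_{n\to\infty}n^{5/2-q}\,\frac{Z-Z_n^{\rm PA}}{Z}=C_q\beta^2\sum_jb_j^2\sigma_j^{3-2q}\langle\delta(\mathbf r_j)\rangle .
\]
\end{theorem}

\emph{Proof.} In reduced units, $\mathbf r_j=\sigma_j(y_\alpha-z_j)$ for a three-dimensional subspace $E_\alpha$ and a point $z_j\in E_\alpha$. The $j$th interaction becomes $\tilde b_j|y_\alpha-z_j|^{-q}$ with $\tilde b_j=\beta b_j\sigma_j^{-q}$. Multiply it by a smooth cutoff that equals $1$ near $z_j$ and, in problem (D), vanishes near $x_\alpha$ and $x_\alpha'$. Call the product $v_{(j)}$ and move the remainder into $V_0$.

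The remainder has a square integrable Hessian, $\psi$ is bounded, and the Fourier transform of $|y|^{-q}$ is $A_q|\xi|^{q-3}$. By scaling,
\[
\Psi_{j,n}:=n^{-(2q+1)/4}\,\nabla^2v_{(j)}^\sharp=\tilde b_j\,n^{3/4}\,\Psi\big(\sqrt n\,(\cdot-z_j)\big)+o(1)\quad\text{in }L^2(\R^3),
\]
where $\hat\Psi(\xi)=-A_q\,\xi\otimes\xi\,|\xi|^{q-3}\psi(|\xi|^2)$. Plancherel's theorem and Eq.~(\ref{eq:filter}) give $\|\Psi\|_{L^2}^2=12\pi^4C_q$.

For bounded continuous $\phi$, the marginal of $\phi w$ on $E_\alpha$ is integrable. It is bounded and continuous, except near $x_\alpha$ and $x'_\alpha$ in problem (D); see Appendix~B. Near those two points, $\Psi_{j,n}\to0$ uniformly by Lemma~\ref{le:filter}(a). Hence, when tested against bounded continuous functions,
\[
|\Psi_{j,n}(y_\alpha)|^2\,w(y)\,\ud y\ \longrightarrow\ 12\pi^4C_q\,\tilde b_j^2\,\delta(y_\alpha-z_j)\,w(y)\,\ud y .
\]
The limits for $j\ne j'$ are carried by different affine subspaces of codimension three, and they are mutually singular. We can thus find a continuous $\phi$ with values in $[0,1]$ such that $1-\phi$ has an arbitrarily small integral against the first limit and $\phi$ against the second. Splitting $w=\phi w+(1-\phi)w$ and using the Cauchy-Schwarz inequality shows that $\int|\Psi_{j,n}||\Psi_{j',n}|\,w\,\ud y\to0$.

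The terms of $n^3\cM_n$ that involve only $V_0$ are bounded, and the mixed terms with $V_0$ are controlled by the Cauchy-Schwarz inequality. The gradient term in problem (Z) is of lower order because $\|\nabla v_\alpha^\sharp\|_{L^2}^2\le\epsilon N_n+C_\epsilon$ for every $\epsilon>0$. Therefore
\[
n^{5/2-q}\cM_n\to C_q\sum_j\tilde b_j^2\int\delta(y_\alpha-z_j)\,w(y)\,\ud y .
\]
Since $\delta(y_\alpha-z_j)=\sigma_j^3\delta(\mathbf r_j)$, Theorem~\ref{th:main} gives both assertions. $\Box$

\begin{corollary}
For Coulomb interactions, $q=1$, the errors in Theorem~\ref{th:power} are of exact order $n^{-3/2}$, and
\begin{equation}
\label{eq:C1}
C_1=\frac8{\pi^{3/2}}\int_0^\infty\left[\sqrt{z\,{\rm Si}(z)+\cos z}-\sqrt{\pi z/2}\,\right]\ud z .
\end{equation}
\end{corollary}

\emph{Proof.} The limits are positive because $\rho>0$. We have $A_1=4\pi$ and $\int_0^\infty r^{-2}(e^{-ar^2}-e^{-br^2})\ud r=\sqrt\pi(\sqrt b-\sqrt a)$. Hence $C_1=4\sqrt\pi\int_\R[\sqrt{h(t)}-\sqrt{|t|/2}\,]\ud t$. The exchange of integrals is allowed because the integrand has one sign for each $t$ and the last bracket is $O(|t|^{-3/2})$ at infinity. The substitution $z=\pi t$ gives Eq.~(\ref{eq:C1}). $\Box$

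\section{Summary and Discussion}

For admissible potentials, the leading error of Wiener-Fourier partial averaging is given by the formula of Predescu, Doll, and Freeman evaluated on the filtered potential (\ref{eq:sharp}). The proof is unconditional. For interactions with two Sobolev derivatives the filter disappears in the limit, and the known cubic law is recovered. For rougher interactions the filter determines both the order and the constant.

For the inverse power family (\ref{eq:power}), the earlier theory gave a conditional bound $o(1/n^2)$ when $q<1/2$ and no rate when $q\ge1/2$. Theorem~\ref{th:power} gives the exact order $n^{q-5/2}$ and the constant for all $0<q<2$ and for any number of particles. The leading error depends on the system only through the couplings, the masses, the temperature, and the contact densities.

The results have some limitations. We assume polynomial growth at infinity, compactly supported singular parts, and the power margin $\nu>0$ in Eq.~(\ref{eq:heat}), so the conjecture of Ref.~\onlinecite{PDF} is not settled here for the entire Kato class or for other series representations. Apart from the one-dimensional observation in Section~IV.A, the explicit formula for the density matrix requires regular endpoints. The partition functions are those of distinguishable particles. Finally, the exponent $\kappa$ produced by the proof is small, and we have not tried to optimize it.

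\appendix

\section{}

In this appendix we prove Lemma~\ref{le:conc}. Given $x$, the law of $(X_u)_{u\le1/2}$ has a density of at most $2^{D/2}e^{|x-x'|^2/2}$ with respect to Brownian motion started at $x$. The same holds for the reversed second half of the path. Moment bounds for integrals of $v=v_\alpha$ can therefore be proved for a Brownian motion $B$ in $E_\alpha$ on $[0,1/2]$, uniformly in its starting point $y$.

Khas'minskii's lemma\cite{Sim82} states that $f\ge0$ and $\sup_y\E_y\int_0^tf(B_u)\ud u\le\frac12$ imply $\sup_y\E_y\exp\int_0^tf(B_u)\ud u\le2$. By Eq.~(\ref{eq:heat}), this applies to any fixed multiple of $|v|$ for small $t$. The Markov property then bounds every exponential moment of $\int_0^{1/2}|v(B_u)|\ud u$. The same bounds hold for $G_\epsilon v$, uniformly in $\epsilon\le1$. Since $V_0$ is bounded from below, $\|e^{-U}\|_p\le C_p$.

Suppose that $V$ is confining and $x'=x$. Outside an event of probability $Ce^{-c|\bar x|^2}$, the path stays within $|\bar x|/2$ of $\bar x$, and then $\int V_0(X_u)\ud u\ge c|\bar x|^c-C$. H\"older's inequality gives the last assertion of the lemma.

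Now let $f=v-G_\epsilon v$ with $0<\epsilon\le1$, and put $J_t=\int_0^tf(B_u)\ud u$. For $t\le1/2$,
\[
\int_0^tG_uf\,\ud u=\int_0^\epsilon G_uv\,\ud u-\int_t^{t+\epsilon}G_uv\,\ud u=O(\epsilon^\nu)
\]
uniformly in space. Consequently,
\[
\E_yJ_t^2=2\,\E_y\int_0^tf(B_u)\left[\int_0^{t-u}G_\tau f(B_u)\ud\tau\right]\ud u\le b^2,\qquad b=C\epsilon^{\nu/2}.
\]
We pass to higher moments by the stopping argument of John and Nirenberg.\cite{Joh61} Suppose that $|J|$ reaches $4b$ before time $t$. By the strong Markov property and Chebyshev's inequality, $|J_t|\ge2b$ with conditional probability at least $3/4$. The event $|J_t|\ge2b$ has probability at most $1/4$. Hence $|J|$ reaches $4b$ with probability at most $1/3$. Iteration gives $\mathbb P_y(\max_{t\le1/2}|J_t|\ge4kb)\le3^{-k}$, and so $\|J_{1/2}\|_p\le C_p\epsilon^{\nu/2}$.

Let $S_u=\bar x+(x'-x)u+\sum_{k\le m}a_k\Lambda_k(u)$. Then $\|X_u-S_u\|_p\le C_pm^{-1/2}$. Equation~(\ref{eq:heat}) gives $\|\nabla G_\epsilon v\|_\infty\le C\epsilon^{\nu-3/2}$. It follows that
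\[
\left\|U-\int_0^1\Big[V_0(S_u)+\sum_{\alpha\ge1}G_\epsilon v_\alpha\big((S_u)_\alpha\big)\Big]\ud u\right\|_p
\le C_p\left[\epsilon^{\nu/2}+\epsilon^{\nu-3/2}m^{-1/2}+\jb{\bar x}^Mm^{-1/2}\right].
\]
For $\epsilon=m^{-1/3}$ and $|\bar x|\le R_n$, the right side is $O(m^{-\nu/6})$. The subtracted variable is $\cH$-measurable, and conditional expectation is a contraction in $L^p$. This proves Eq.~(\ref{eq:conc}).

\section{}

In this appendix we establish the properties of the filter and prove Lemma~\ref{le:filter}. For an even function $\theta$ with values in $[0,1]$ that vanishes near the origin, define
\[
g_\theta(t)=\frac1{2\pi}\int_\R\frac{\theta(z)}{z^2}e^{izt}\ud z,\qquad h_\theta(t)=\frac{|t|}2+g_\theta(t),\qquad
\Phi_\theta(\lambda)=\int_\R\left[e^{-\lambda|t|/2}-e^{-\lambda h_\theta(t)}\right]\ud t .
\]
When $\theta$ is the indicator of $|z|\ge\pi$, we write $g$ for $g_\theta$. In that case $h_\theta(0)=1/\pi^2$ and $h_\theta'(t)={\rm Si}(\pi t)/\pi$, so that $h_\theta=h$ and $\Phi_\theta=\Phi$. Integration by parts gives $|g(t)|\le C/(1+|t|)$. As $h$ increases on $[0,\infty)$, we also have $h(t)\ge c(1+|t|)$.

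The function $\Phi_\theta$ increases with $\theta$. Indeed,
\[
h_\theta(t)=g_\theta(0)+\frac1{2\pi}\int_\R[1-\theta(z)]\frac{1-\cos zt}{z^2}\ud z,
\]
so the integrable function $e^{-\lambda h_\theta}$ is positive definite by the L\'evy-Khintchine formula. Along the segment from $\theta_1$ to $\theta_2\ge\theta_1$, the derivative of $\Phi_\theta$ is $\lambda\int e^{-\lambda h_\theta}(g_{\theta_2}-g_{\theta_1})\ud t$. This is nonnegative by Parseval's identity. Moreover,
\begin{equation}
\label{eq:pars}
\int_\R e^{-\lambda|t|/2}g_\theta(t)\ud t=\frac1{2\pi}\int_\R\frac{\lambda\,\theta(z)}{z^2(z^2+\lambda^2/4)}\ud z .
\end{equation}
The derivative along the segment from $0$ to the sharp cutoff is thus strictly positive at its start, and $\Phi>0$.

The function $\Phi$ is analytic for ${\rm Re}\,\lambda>0$. In the sector $|\arg\lambda|\le\pi/4$, it equals $4/\lambda+O(e^{-c|\lambda|})$ for large $\lambda$. For small $\lambda$ in this sector, Eq.~(\ref{eq:pars}) and $\int g^2=1/(3\pi^4)$ give
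\[
\Phi(\lambda)=\lambda\int e^{-\lambda|t|/2}g\,\ud t-\frac{\lambda^2}2\int e^{-\lambda|t|/2}g^2\ud t+O(|\lambda|^3)
=\frac{\lambda^2}{3\pi^4}-\frac{\lambda^2}{6\pi^4}+O(|\lambda|^{5/2}).
\]
Hence $\Phi\asymp\lambda^2(1+\lambda)^{-3}$ on the positive axis, and the upper bound holds throughout the sector. Cauchy's estimates give $|\lambda^j\Phi^{(j)}|\le C_j\Phi$, and Eq.~(\ref{eq:psi}) follows.

Now let $\theta=\theta_\pm$. Repeated integration by parts gives
\begin{equation}
\label{eq:decay}
|g_\theta(t)|\le C_N(1+|t|/\ell)^{-N}\quad\text{for every }N.
\end{equation}
Since $\sup|g_\theta-g|=O(1/\ell)$, there is a fixed $c_0\in(0,1/4]$ with $h_\theta(t)\ge2c_0(1+|t|)$. From $\theta(0)=0$, Parseval's identity, and the derivative of Eq.~(\ref{eq:pars}) at $\lambda=0$, we obtain
\begin{equation}
\label{eq:mom}
\int g_\theta\,\ud t=0,\qquad\int g_\theta^2\,\ud t=\frac1{3\pi^4}+O(1/\ell),\qquad\int|t|\,g_\theta\,\ud t=-\frac2{3\pi^4}+O(1/\ell).
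\end{equation}
The sharp cutoff at $|z|=\pi b$ produces the function $\Phi(\lambda/b)/b$. Monotonicity in $\theta$, with $b=1\pm1/\ell$, and the bound $|\lambda\Phi'|\le C\Phi$ then show that
\begin{equation}
\label{eq:Phitheta}
\Phi_\theta(\lambda)=[1+O(1/\ell)]\,\Phi(\lambda)\quad\text{uniformly for }\lambda>0 .
\end{equation}

\emph{Proof of Lemma~\ref{le:filter}(a) and (b).} Split the multiplier $\xi\otimes\xi\,\psi(|\xi|^2/n)$ into smooth dyadic pieces supported where $|\xi|\asymp2^j$, $j\in\mathbb Z$. By Eq.~(\ref{eq:psi}), the kernel of the $j$th piece is bounded by
\[
C_N2^{j(d+2)}(1+4^j/n)^{-3/2}(1+2^j|y|)^{-N}.
\]
The sum over $j$ is at most $C|y|^{-d-2}$. Since $v=v_\alpha$ is integrable, this proves (a).

For $j\ge0$, the same kernel bound holds after the piece is divided by the symbol of $G_{4^{-j}}$. The $j$th piece of $\nabla^2v^\sharp$ thus has $L^p$ norm at most $Cn^{3/2}2^{-j}\|G_{4^{-j}}v\|_{L^p}$. Interpolation between $L^1$ and Eq.~(\ref{eq:heat}) bounds the last norm by $C4^{j(1-\nu)(1-1/p)}$. The sum converges when $2(1-\nu)(1-1/p)<1$, which is true for $p=2$ and for slightly larger $p$. The pieces with $j<0$ have norms at most $C4^j\|G_1v\|_{L^p}$. The gradient is treated in the same way, and (b) follows.

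\emph{Proof of Lemma~\ref{le:filter}(c).} The weight $w$ is strictly positive and lower semicontinuous, and all its polynomial moments are finite. Let $\phi$ be bounded and continuous, and consider the marginal of $\phi w$ on $E_\alpha$. In problem (Z) it is bounded and continuous, because $w(y)\le Ce^{-c|y|^c}$. In problem (D) it is integrable, and it is bounded and continuous outside any neighborhood of $x_\alpha$ and $x_\alpha'$. This follows from Eq.~(\ref{eq:gauss}) and dominated convergence. Together with (a), these facts give $n^3\cM_n\le C(1+N_n)$.

For the lower bound, choose a smooth, nonnegative, compactly supported $\phi$ equal to $1$ on a large ball. Then $w\ge c\phi$, and each marginal of $\phi$ is bounded below on the unit neighborhood of ${\rm supp}\,v_\alpha$. By (a),
\[
\sum_{\alpha\ge1}\int\phi(y)\,|\nabla^2v_\alpha^\sharp(y_\alpha)|^2\ud y\ge cN_n-C .
\]
For $\alpha\ne\alpha'$ we have $|\xi+\eta|\ge c(|\xi|+|\eta|)$ on $E_\alpha\times E_{\alpha'}$. The corresponding cross term is at most $C\iint|\hat\phi(-\xi-\eta)||\xi|^2|\eta|^2\ud\xi\ud\eta\le C$. The term $V_0$ is handled by $|a+b|^2\ge\frac12|a|^2-|b|^2$. Thus $n^3\cM_n\ge cN_n-C$.

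If some $v_\alpha$ is not in $H^2$, then $N_n\to\infty$ by Eq.~(\ref{eq:psi}), and we are done. Otherwise $v_\alpha^\sharp\to v_\alpha$ in $H^2$ for every $\alpha$. Then $n^3\cM_n$ converges to the stated limit; near $x_\alpha$ and $x'_\alpha$ we use (a) and dominated convergence. The limit can vanish only if $V$ is affine with zero gradient, that is, constant. $\Box$

\section{}

In this appendix we prove Lemma~\ref{le:symbol}. We use the variables
\[
\zeta=\xi+\eta,\qquad\omega=\tfrac12(\xi-\eta),\qquad s=\tfrac12(u+\tau),\qquad r=u-\tau,
\]
and set $\delta=\ell m/n$. Given $\cG$, the path is Gaussian with the mean $S_u$ of Appendix~A. The covariance of each coordinate is $\Theta(u,\tau)-|r|/2$, where
\[
\Theta(u,\tau)=\frac{u+\tau}2-u\tau-\sum_{k\le m}\Lambda_k(u)\Lambda_k(\tau),
\]
with $1/m$ added in problem (Z). On $\Omega$, the first two derivatives of $S$ and of the symmetric function $\Theta$ are $\prec1$.

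\emph{Step 1: nondegeneracy.} Let $Q$ be the variance of $\xi\cdot X_u+\eta\cdot X_\tau$ given $\cG$. We claim that, wherever $\chi_\alpha(u)\chi_{\alpha'}(\tau)\ne0$,
\begin{equation}
\label{eq:nondeg}
Q\ge cm^{-10}\left[|\zeta|^2+|\omega|^2|r|(1-|r|)\right]-1 .
\end{equation}
Put $d_k=\xi\sin(k\pi u)+\eta\sin(k\pi\tau)$ and $Q_j=2\sum_{k>j}|d_k|^2/(k\pi)^2$. Then $Q=Q_m$ in problem (D) and $Q=Q_m+|\zeta|^2/m$ in problem (Z).

We compare $Q_m$ with $Q_0$ by an extrapolation argument of the kind used for Tur\'an's power sums. The sequence $d_k$ satisfies a fourth order recurrence whose characteristic roots $z_1,\ldots,z_4$ are $e^{\pm i\pi u}$ and $e^{\pm i\pi\tau}$. Hence $\sum_{j\ge0}d_{m+4-j}z^j$ is a cubic polynomial divided by $\prod_i(1-z_iz)$. The coefficients of the polynomial are at most $C\max_{m<k\le m+4}|d_k|$. The $j$th coefficient of $1/\prod_i(1-z_iz)$ has modulus at most $\binom{j+3}3$. It follows that $|d_k|\le Cm^3\max_{m<i\le m+4}|d_i|$ for $1\le k\le m$, and so
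\[
Q_m\ge cm^{-8}Q_0 .
\]
The number $Q_0$ is the variance for the Brownian bridge. For $u\le\tau$,
\[
Q_0=u|r|\,|\xi|^2+u(1-\tau)|\zeta|^2+|r|(1-\tau)|\eta|^2 ,
\]
and the case $u>\tau$ is symmetric. Both $|\xi|^2$ and $|\eta|^2$ are at least $|\omega|^2/2-|\zeta|^2/4$. Therefore $Q_0+|\zeta|^2\ge c[|\zeta|^2+|\omega|^2|r|(1-|r|)]$, which proves the claim in problem (Z). It also proves it in problem (D) when $\alpha,\alpha'\ge1$, because then $Q_0\ge|\zeta|^2/m^2$. If $\alpha=0$ and $\alpha'\ge1$, then $|\xi|\le m$ and $\sqrt{Q_0}\ge|\eta|/\sqrt{2m}-|\xi|/2$. So $Q_0+m^2\ge c(|\xi|^2+|\eta|^2)/m$, which suffices. The case with $\alpha$ and $\alpha'$ exchanged is the same. If $\alpha=\alpha'=0$, the right side of Eq.~(\ref{eq:nondeg}) is negative.

Let $K'=e^{\xi\cdot\eta\,\gamma}K$. Then $|K|=e^{-Q/2}$ and $|K'|=e^{-Q'/2}$. Here $Q'$ is obtained from $Q$ on replacing ${\rm Var}(\xi\cdot T_u+\eta\cdot T_\tau)$ by ${\rm Var}(\xi\cdot T_u)+{\rm Var}(\eta\cdot T_\tau)$. In particular $Q'\ge Q/2$, and
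\begin{equation}
\label{eq:KK}
\chi_\alpha(u)\chi_{\alpha'}(\tau)\,|K-K'|\le C\min\{1,|\xi\cdot\eta\,\gamma|\}\,\exp\left\{-cm^{-10}\left[|\zeta|^2+|\omega|^2|r|(1-|r|)\right]\right\}.
\end{equation}

Suppose that $|\zeta|>m^6$. Equation~(\ref{eq:KK}) gives $I\prec\jb{\omega}^{-2}e^{-c|\zeta|^2/m^{10}}$. Equation~(\ref{eq:nondeg}) with $r=0$ gives $|I_0|\le CP(\xi)P(\eta)e^{-c|\zeta|^2/m^{10}}$. Moreover, $P(\xi)P(\eta)\ge\jb{\xi}^{-1}\jb{\eta}^{-1}\ge c\jb{\omega}^{-2}\jb{\zeta}^{-2}$. The exponential is a negligible multiple of $\jb{\zeta}^{-D-3}$, and the lemma follows in this case.

From now on $|\zeta|\le m^6$. It remains to prove that
\begin{equation}
\label{eq:goal}
I-I_0\prec\mathcal B/\ell,\qquad\mathcal B=\jb{\omega}^4(n+|\omega|^2)^{-3}.
\end{equation}

\emph{Step 2: localization in time.} Put $\tilde g(r)=g_\theta(nr)/n$. Poisson summation gives
\[
\gamma(u,\tau)=\sum_{j\in\mathbb Z}\left[\tilde g(r+2j)-\tilde g(2s+2j)\right].
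\]
By Eq.~(\ref{eq:decay}), $|\gamma|\le C/n$ everywhere, and $\gamma$ is negligible for $|r|>\delta$. By Eq.~(\ref{eq:KK}), the contribution of this region to $I$ is a negligible multiple of
\[
\jb{\omega}^2\int_\delta^1(1-r)\,e^{-cm^{-10}|\omega|^2r(1-r)}\ud r\le n^C\jb{\omega}^{-2}\le n^{C+3}\mathcal B .
\]
We divide the strip $|r|\le\delta$ into the \emph{bulk}, where $\delta\le s\le1-\delta$, and two \emph{corners}. Up to negligible terms, $\gamma=\tilde g(r)$ in the bulk and $\gamma=\tilde g(r)-\tilde g(2s)$ in the corner at the origin. The other corner is symmetric.

Define the amplitude $A(s,r)=\chi_\alpha(u)\chi_{\alpha'}(\tau)e^{-\xi\cdot\eta|r|/2}K(u,\tau)$. Then $A(s,0)=k(s)$, and the integrand of $I$ is
\begin{equation}
\label{eq:integrand}
e^{\xi\cdot\eta|r|/2}\left(1-e^{\xi\cdot\eta\,\gamma}\right)A(s,r).
\end{equation}
The amplitude is smooth. With subscripts denoting the arguments of $\Theta$, it equals $\chi_\alpha(u)\chi_{\alpha'}(\tau)e^L$, where
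\[
L=i\xi\cdot S_u+i\eta\cdot S_\tau-\frac{|\zeta|^2}8(\Theta_{uu}+2\Theta_{u\tau}+\Theta_{\tau\tau})-\frac{\zeta\cdot\omega}2(\Theta_{uu}-\Theta_{\tau\tau})-\frac{|\omega|^2}2(\Theta_{uu}-2\Theta_{u\tau}+\Theta_{\tau\tau}).
\]
The last parenthesis is even in $r$ and vanishes at $r=0$. Hence $\partial_rL\prec\jb{\omega}+|\omega|^2|r|$ and $\partial_r^2L\prec\jb{\omega}^2$. At $r=0$ we have ${\rm Re}\,L\le0$ and $\partial_sL\prec1$. Since $m^C\delta\to0$, it follows that ${\rm Re}\,L\le C+c_0|\omega|^2|r|/4$ for $|r|\le\delta$. In the strip, therefore,
\begin{equation}
\label{eq:amp}
\partial_r^jA\prec\jb{\omega}^je^{c_0|\omega|^2|r|/2}\quad(j=0,1,2),\qquad k'(s)\prec1 .
\end{equation}

\emph{Step 3: the frequencies $|\omega|\le\ell^2$.} Here $\mathcal B\asymp\jb{\omega}^4/n^3$, the exponential in Eq.~(\ref{eq:amp}) is bounded, and $|\xi\cdot\eta|\delta\to0$. Call an error \emph{acceptable} if it is $\prec\jb{\omega}^6\delta^3/n$. Such an error is $\prec\mathcal B\ell^7/n=\mathcal B/\ell^3$. Up to an acceptable error in the integral over the strip, the expression (\ref{eq:integrand}) equals
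\[
-\xi\cdot\eta\,\gamma A-\tfrac12(\xi\cdot\eta)^2\left(|r|\gamma+\gamma^2\right)A .
\]

In the second term we drop the corners, replace $A$ by $k(s)$ and $\gamma$ by $\tilde g(r)$, and extend the integration to $0\le s\le1$ and $r\in\R$. By Eqs.~(\ref{eq:decay}) and (\ref{eq:amp}), each change is acceptable. By Eq.~(\ref{eq:mom}), the result is
\[
\frac{(\xi\cdot\eta)^2}{n^3}\left[\frac1{6\pi^4}+O(1/\ell)\right]\int_0^1k(s)\ud s .
\]

In the first term, expand $A$ to first order in $r$ in the bulk. The constant and linear terms give negligible contributions because $\tilde g$ is even and has zero integral. The Taylor remainder is acceptable. In the corner at the origin, we may replace $A$ by $k(0)$ with an acceptable error. Up to a negligible amount, the integral of $\gamma$ over this corner is
\[
\int_0^\infty\ud s\int_{-2s}^{2s}\left[\tilde g(r)-\tilde g(2s)\right]\ud r=-\int_\R|r|\,\tilde g(r)\ud r=\frac1{n^3}\left[\frac2{3\pi^4}+O(1/\ell)\right].
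\]
The two terms on the left contribute equally; for the first we used $\int_{|r|\le2s}\tilde g=-\int_{|r|>2s}\tilde g$. The other corner gives the same factor multiplied by $k(1)$. Finally, $\psi_\alpha(\xi)\psi_{\alpha'}(\eta)=1+O(1/\ell)$ by Eq.~(\ref{eq:psi}). Comparison with Eq.~(\ref{eq:I0}) proves Eq.~(\ref{eq:goal}).

\emph{Step 4: the frequencies $|\omega|>\ell^2$.} Now $\alpha,\alpha'\ge1$. Put $t=nr$ and
\[
\lambda=-\xi\cdot\eta/n=(|\omega|^2-|\zeta|^2/4)/n .
\]
Then $|\omega|^2/(2n)\le\lambda\le|\omega|^2/n$ and $\mathcal B\asymp n^{-1}\lambda^2(1+\lambda)^{-3}$.

By Eq.~(\ref{eq:KK}), the corners contribute an amount $\prec\delta\min(\lambda,1)\min(\delta,|\omega|^{-2})$. For $\lambda\le1$ this is $\prec\mathcal B\ell^2/|\omega|^2$, and for $\lambda\ge1$ it is $\prec\mathcal B\delta$. Both are $\prec\mathcal B/\ell$.

In the bulk, replace $n\gamma$ by $g_\theta(t)$. Since $h_\theta\ge2c_0(1+|t|)$, the resulting error is a negligible multiple of $\lambda e^{-c_0\lambda}$, and hence of $\mathcal B$. The expression (\ref{eq:integrand}) becomes $D_\lambda(t)A(s,t/n)$, where
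\[
D_\lambda(t)=e^{-\lambda|t|/2}-e^{-\lambda h_\theta(t)},\qquad|D_\lambda(t)|\le C\min(\lambda,1)\,e^{-2c_0\lambda|t|}.
\]
Expand $A$ to first order in $r$. The linear term integrates to zero because $D_\lambda$ is even. By Eq.~(\ref{eq:amp}), the remainder contributes an amount
\[
\prec\frac{|\omega|^2}{n^3}\min(\lambda,1)\int_{|t|\le\ell m}t^2e^{-c_0\lambda|t|}\ud t\prec\frac{\lambda}{n^2}\min(\lambda,1)\min(\ell^3,\lambda^{-3})\prec\frac{\ell^3}n\,\mathcal B .
\]
In the constant term we extend the $t$ integration to $\R$, at a cost that is a negligible multiple of $\lambda e^{-c_0\lambda}$ by Eq.~(\ref{eq:decay}). We extend the $s$ integration to $[0,1]$ at a cost $O(\delta\mathcal B)$. Thus
\[
I-\frac{\Phi_\theta(\lambda)}n\int_0^1k(s)\ud s\prec\mathcal B/\ell .
\]
The numbers $\lambda$, $|\xi|^2/n$, and $|\eta|^2/n$ agree up to factors $1+O(m^6/\ell^2)$. Equations~(\ref{eq:filter}), (\ref{eq:psi}), and (\ref{eq:Phitheta}) therefore give
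\[
\frac{\Phi_\theta(\lambda)}n=[1+O(1/\ell)]\,\frac{(\xi\cdot\eta)^2}{6\pi^4n^3}\,\psi_\alpha(\xi)\psi_{\alpha'}(\eta).
\]
This reproduces the first term of $I_0$. The second term of $I_0$ is $O(\mathcal B/|\omega|^2)$. Equation~(\ref{eq:goal}) follows, and Lemma~\ref{le:symbol} is proved. $\Box$

\end{document}
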